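\documentclass{amsart}

\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \U {\mathcal U}
\def \CC {\mathcal C}
\def \KK {\mathcal K}
\def \MM {\mathcal M}
\def \TT {\mathcal T}
\def \bG {\mathbf G}
\def \bH {\mathbf H}
\def \bN {\mathbf N}
\def \bW {\mathbf W}
\def \bZ {\mathbf Z}
\def \bA {\mathbf A}
\def \td {\operatorname{td}}
\def \tp {\operatorname{tp}}
\def \alg {\operatorname{alg}}
\def \Ad {\operatorname{Ad}}
\def \Aut {\operatorname{Aut}}
\def \Lie {\operatorname{Lie}}
\def \DCF {\operatorname{DCF}}
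\def \la {\langle}
\def \ra {\rangle}

\title[Hilbert irreducibility in differential Galois theory]{Hilbert's irreducibility theorem in differential Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hilbert irreducibility theorem for differential fields of characteristic zero with one or several independent commuting derivations. Let $K$ be differentially finitely generated over a field of constants of infinite transcendence degree, and let $y$ be a tuple of differential indeterminates. Any generalized strongly normal extension of $K\la y\ra$ whose Galois group is finite-dimensional and defined over $K$ specializes to an extension of $K$ with the same group. This fails for infinite-dimensional groups. For arbitrary finite-dimensional nonlinear systems, specialization preserves the absence of first integrals and, in the ordinary case, minimality.

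Furthermore, we prove the conjecture of Marker and Pillay on the inverse problem for generalized strongly normal extensions, with no restriction on the constants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hilbert's irreducibility theorem turns generic polynomials into Galois extensions of number fields. If a polynomial over $\mathbb Q(y_1,\dots,y_r)$ has Galois group $G$, then so do its specializations at a Zariski dense set of rational points.

In differential Galois theory generic equations are easy to come by. For example, $Z'=YZ$ has group $GL_n$ when the entries of $Y$ are differential indeterminates, and there is a similar equation for every connected finite-dimensional differential algebraic group. In this paper we supply the second step. We show that differential indeterminates can be replaced by elements of a field such as $\mathbb C(t)$ without changing the Galois group.

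We work with the generalized strongly normal extensions of Pillay and Le\'on S\'anchez \cite{Pillay1,LS1,LSPillay}, which include the Picard--Vessiot and the strongly normal extensions. Fix a monster model $\U$ of $\DCF_{0,m}$, a differential subfield $K$, and a $K$-definable group $G$. Call a $K$-definable right $G$-torsor $Q$ \emph{Galois over $K$} if all its elements have the same type over $K\cup G$. By the torsor theorem \cite[\S2]{LSPillay}, the generalized strongly normal extensions of $K$ with group $G$ are the fields $K\la z\ra$ with $z$ in a Galois $G$-torsor. Le\'on S\'anchez and Meretzky \cite{LSM} recently showed that, for connected $G$, such a torsor is the solution set of the $\#$-differential equation on a parameterized D-torsor. Our question is what happens to the Galois group when the coefficients of this equation are specialized.

We first recall what is known. Specialization of Picard--Vessiot extensions goes back to Goldman \cite{Goldman}. Juan \cite{Juan} described the good specializations of certain generic linear equations by infinitely many Wronskian inequations. The general existence results known to us concern linear equations over $C(t)$ which depend on \emph{constant} parameters. Building on work of Hrushovski \cite{Hr}, Feng and Wibmer proved the following, and used it to complete the proof of Matzat's conjecture (see also \cite{FGL}).

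\begin{theorem}\cite[Theorem B]{FW}
Let $C\subseteq C'$ be algebraically closed fields of characteristic zero. A Picard--Vessiot ring over $C'(t)$, spread out over a finitely generated $C$-subalgebra $B$ of $C'$, specializes to a Picard--Vessiot ring over $C(t)$ for a Zariski dense set of $C$-homomorphisms $B\to C$.
\end{theorem}

Differential parameters raise a different problem. A constant indeterminate can be sent to a transcendental number, but no element of $\mathbb C(t)$ is differentially transcendental. Moreover, bad specializations can be Kolchin dense: the equation $z'=y$ has group $\mathbb G_a$, and becomes trivial whenever $y$ is replaced by a polynomial.

To state our result, assume that
\begin{itemize}
\item[($\dagger$)] $K$ is differentially finitely generated over its field of constants $C_K$, the field $C_K$ has infinite transcendence degree over $\mathbb Q$, and the derivations $D_1,\dots,D_m$ are linearly independent over $K$.
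\end{itemize}
Fix $t=(t_1,\dots,t_m)$ in $K$ with $\det(D_it_j)\neq0$. We consider tuples $a=(a_1,\dots,a_r)$ of the form
\begin{equation}\label{family}
a_l=p_l(t)+\sum_{i=1}^M\frac{c_{li}}{t-b_i}\quad\text{if } m=1,\qquad\qquad a_l=p_l(t)\quad\text{if } m\geq2,
\end{equation}
where the $p_l$ are polynomials of degree $M$ with constant coefficients, and the $b_i$ and $c_{li}$ are constants. We call all of these constants the \emph{coefficients} of $a$. A property holds for \emph{very general} $a\in K^r$ if there are an integer $M_0$ and a constant field $C_0$ of finite transcendence degree over $\mathbb Q$ such that it holds whenever $M\geq M_0$ and the coefficients of $a$ are elements of $C_K$ algebraically independent over $C_0$. Such tuples form a Kolchin dense set, and finitely many such properties can be imposed at once.

\begin{theorem}[{\bf Main result}]\label{main}
Let $K$ satisfy $(\dagger)$ and let $y$ be an $r$-tuple of differential indeterminates over $K$.
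\begin{enumerate}
\item Let $G$ be a finite-dimensional $K$-definable group, and let $(Q_v)_{v\in\U^r}$ be a $K$-definable family such that $Q_y$ is a Galois $G$-torsor over $K\la y\ra$. Then $Q_a$ is a Galois $G$-torsor over $K$ for very general $a\in K^r$.
\item Let $V_y$ be an absolutely irreducible algebraic D-variety over $K\la y\ra$. If its function field has no new constants, then the same is true of $V_a$ over $K$ for very general $a\in K^r$.
\item Let $m=1$ and let $V_y$ be an absolutely irreducible algebraic D-variety over $K\la y\ra$. If the generic type of $V_y^\#$ is minimal, then so is that of $V_a^\#$ for very general $a\in K^r$.
\end{enumerate}
\end{theorem}

To our knowledge part (1) is new already for Picard--Vessiot extensions and $K=\mathbb C(t)$. Parts (2) and (3) involve no group. Since minimality is the model-theoretic form of irreducibility for a nonlinear equation, part (3) says that irreducible equations have irreducible specializations. We do not know whether the assumption on the size of $C_K$ is necessary. The assumption on the dimension of $G$ is.

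\begin{remark}
Let $K=\mathbb C(t_1,t_2)$ with the partial derivatives, $G=\{g:D_1g=0\}$, and $Q_v=\{z:D_1z=v\}$. Every $z\in Q_y$ is differentially transcendental over $K\la G\ra$, so $Q_y$ is Galois. For $a\in K$, the functions $D_2^ja$ span a finite-dimensional $\mathbb C(t_2)$-space modulo $D_1K$ (compare \cite{CaSi}). So $\Lambda a=D_1h$ for some $h\in K$ and some nonzero $\Lambda\in\mathbb C(t_2)[D_2]$. Then $z\mapsto\Lambda z-h$ is a nonconstant $K$-definable map $Q_a\to G$. Thus no specialization is Galois.
\end{remark}

The classical use of Hilbert's theorem is in the inverse problem. Every linear algebraic group is a differential Galois group over $\mathbb C(t)$ by Tretkoff and Tretkoff \cite{TT}, and connected linear groups were realized over more general fields by Mitschi and Singer \cite{MS}. The generalized theory also allows groups which do not come from the constants, such as Manin kernels. For this theory Marker and Pillay proposed the following in 1997. We state it in our terminology, excluding the trivial derivation.

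\begin{conjecture}\cite[Conjecture 1.1]{MP}\label{conj}
Let $K$ be a nonconstant algebraically closed ordinary differential field of finite transcendence degree over its constants. Let $G$ be a connected finite-dimensional differential algebraic group over $K$ which has no new points in the differential closure of $K$. Then $G$ is the Galois group of a generalized strongly normal extension of $K$.
\end{conjecture}

For large constant fields this follows quickly from Theorem~\ref{main}. For the particular generic equation involved, a monodromy argument finds a good specialization over any field of constants. We obtain more than the conjecture asks.

\begin{theorem}\label{inverse}
Let $K$ be a nonconstant ordinary differential field which is algebraic over a differentially finitely generated extension of $C_K$. Then every connected finite-dimensional differential algebraic group over $K$ is the Galois group of a generalized strongly normal extension of $K$. In particular, Conjecture~\ref{conj} holds.
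\end{theorem}

The proof of Theorem~\ref{main} has two halves. In Section~\ref{sec:groups} we show that any algebraic dependence on the points of $G$ is witnessed by a bounded number of them. In Section~\ref{sec:lifting} we show that relations among specialized solutions lift to the generic equation, provided they involve only constants and a field of bounded transcendence degree. The lift is obtained by differentiating the relations with respect to the coefficients of $a$. Section~\ref{sec:main} combines the two halves, and Section~\ref{sec:inverse} proves Theorem~\ref{inverse}.

\section{Some differential-algebraic generalities}\label{sec:prelim}

We write $\Pi=\{D_1,\dots,D_m\}$, and $u'=D_1u$ when $m=1$. The field of constants of $\U$ is $\CC$, and $C_K=K\cap\CC$. The letters $K$ and $k$ denote small differential subfields of $\U$, and $\td$ is transcendence degree. For a tuple $a$, we let $a^{[s]}$ be the tuple of its derivatives of order at most $s$. The tuple $y$ is differentially independent over the ground field, and so over any differentially algebraic extension of it. We use the following without further mention.

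\begin{fact}\cite{Kolchin1,Kolchin68}\
\begin{enumerate}
\item $K$ and $\CC$ are linearly disjoint over $C_K$. The ring $K[\CC]$ has no nonzero proper differential ideal. Every differential field between $K$ and $K\CC$ is generated over $K$ by constants.
\item If $K$ is differentially finitely generated over $\mathbb Q$, then $\td(C_K/\mathbb Q)$ is finite.
\item (Ostrowski) Let $m=1$. If elements with derivatives in $K\CC$ are algebraically dependent over $K\CC$, then a nontrivial $\CC$-linear combination of them lies in $K\CC$.
\end{enumerate}
\end{fact}

We now make specialization precise.

\begin{definition}
Let $L$ be a differential extension of $k\la y\ra$ which is finitely generated as a field extension, of transcendence degree $n$. A \emph{presentation} of $L$ consists of a tuple $z$ with $L=k\la y\ra(z)$ and an integer $s$ such that
\begin{enumerate}[(i)]
\item the derivatives of $y$ of order greater than $s$ are algebraically independent over $k(y^{[s]},z)$, and
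\item $D_jz=f_j(y^{[s]},z)$ for some tuples $f_j$ of polynomials over $k$.
\end{enumerate}
Put $R=k\{y\}[z]$. A \emph{solution over} $a\in\U^r$ is a tuple $u$ such that $(y,z)\mapsto(a,u)$ defines a differential $k$-homomorphism $R\to\U$. We write $X_a$ for the set of solutions. A solution $u$ is \emph{generic over} a field $K'\supseteq k\la a\ra$ if $\td(u/K')=n$.
\end{definition}

Presentations exist, since (ii) is achieved by adjoining the inverse of a common denominator. One can always increase $s$, and enlarge $z$ to contain a given finite subset of $L$. A tuple $u$ lies in $X_a$ exactly when $(a^{[s]},u)$ satisfies the polynomial relations of $(y^{[s]},z)$ over $k$ and $D_ju=f_j(a^{[s]},u)$. So the $X_a$ form a $k$-definable family.

\begin{remark}\label{generic}
Suppose that $a^{[s]}$ is algebraically independent over $k$. Then $X_a$ lies on a variety of dimension $n$ which is irreducible over $k(a^{[s]})$. Suppose also that $k(a^{[s]})$ is relatively algebraically closed in a differential field $K'$. Then $R\otimes_{k\{y\}}K'$ is a differential domain, and a solution is generic over $K'$ exactly when it defines an embedding of this domain. Hence all solutions generic over $K'$ have the same type over $K'$, and they exist if $K'$ is small.
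\end{remark}

For the rest of the section, $k$ is algebraically closed and contains a tuple $t$ with $\det(D_it_j)\neq0$. We say that $a$ is \emph{$M$-generic over $k$} if it has the form \eqref{family} and its tuple of coefficients is algebraically independent over $k$. This tuple will always be denoted by $c$.

By the chain rule, $a^{[s]}$ is obtained from the values at $t$ of the partial derivatives of the $p_l$ of order at most $s$ by an invertible $k$-linear map, followed by a translation which does not involve the $p_l$. So for $s\leq M$ the tuple $a^{[s]}$ is part of a pure transcendence basis of $k(c)/k$. In particular, any formula in $\tp(y/k)$ holds of all $M$-generic tuples once $M$ is large.

\begin{lemma}\label{jets}
Let $a$ be $M$-generic over $k$.
\begin{enumerate}
\item If $k'$ is a differential extension of $k$ with $\td(k'/k)\leq d\leq M$, then $a^{[M-d]}$ is algebraically independent over $k'$.
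\item If $M\geq 2s+1$, then $k(a^{[s]})$ is relatively algebraically closed in $k\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an orderly ranking. If the claim fails, some entry $v$ of $a^{[M-d]}$ is algebraic over $k'$ and the derivatives of lower rank. The same then holds for $D_1v,\dots,D_1^dv$. So the transcendence degree of $a^{[M]}$ drops by at least $d+1$ from $k$ to $k'$, which is impossible.

(2) Put $\xi=a^{[s]}$ and let $v\in k\CC$ be algebraic over $k(\xi)$. Let $\sigma$ be a field embedding of $k\CC$ into a larger field, fixing $\CC$, such that $\sigma k$ is algebraically independent from $k\CC$ over $C_k$. Put $\kappa=k\cdot\sigma k$. The differential field $k(c,v)$ is generated over $k$ by constants, and $\sigma$ fixes these. Hence $v\in\kappa(c,\sigma v)$.

Polynomials of degree $2s+1$ interpolate arbitrary $s$-jets at the two distinct points $t$ and $\sigma t$. So $\kappa(c)/\kappa$ has a pure transcendence basis $(\xi,\sigma\xi,\zeta)$. Thus $\xi$ is algebraically independent over $\kappa'=\kappa(\sigma\xi,\sigma v,\zeta)$, and $v\in\kappa'(\xi)$. As $k$ is algebraically closed, $k(\xi)$ is relatively algebraically closed in $\kappa'(\xi)$. So $v\in k(\xi)$.
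\end{proof}

\section{The field generated by a finite-dimensional group}\label{sec:groups}

In this section $k$ is differentially closed and $F=(k\CC)^{\alg}$. We study the field generated over $k\CC$ by the points of a finite-dimensional $k$-definable group. It can have infinite transcendence degree; for instance, the group $(x'/x)'=0$ contains every $e^{\lambda t}$.

We use boldface letters for algebraic groups. Recall that an algebraic D-group is an algebraic group $\bG$ with a compatible integrable extension of the derivations to its structure sheaf. Its group $\bG^\#$ of $\#$-points is the common kernel of the logarithmic derivatives $\ell_j:\bG\to\mathfrak g=\Lie\bG$. These satisfy $\ell_j(gh)=\ell_j(g)+\Ad(g)\ell_j(h)$.

\begin{fact}[see \cite{Buium,KP,LS1} and {\cite[\S3]{LSM}}]\label{Dgroups}\
\begin{enumerate}
\item Over any differential field, $\bG\mapsto\bG^\#$ is an equivalence between connected algebraic D-groups and connected finite-dimensional definable groups.
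\item The Zariski closure of a set of $\#$-points is a D-subvariety. So is the Zariski locus of a $\#$-point over a differential field.
\item The space $\mathfrak g$ is a differential module. Tangent spaces at $1$ of D-subvarieties are submodules, and $\Ad(g)$ is a module automorphism for $g\in\bG^\#$.
\end{enumerate}
\end{fact}

Let $\bG$ be a connected D-group over $k$. Then $\mathfrak g$ has a horizontal basis over $k$. With respect to it, all submodules and all module automorphisms are defined over $\CC$. The first lemma is an instance of the tangent space method of Pillay and Ziegler \cite{PZ}.

\begin{lemma}\label{coset}
Let $F'\supseteq F$ be an algebraically closed differential subfield of $\U$ and let $g\in\bG^\#$. The Zariski locus $Y$ of $g$ over $F'$ is a coset of a connected central D-subgroup.
\end{lemma}

\begin{proof}
Both $\Ad(g)$ and $\mathfrak h=T_1(g^{-1}Y)$ are defined over $k\CC\subseteq F'$. As $g$ is generic in $Y$ over $F'$, the maps $h\mapsto\Ad(h)$ and $h\mapsto T_1(h^{-1}Y)$ are generically constant on $Y$. The first gives that $g^{-1}Y$ is central. The second gives that the left invariant vector fields from $\mathfrak h$ are tangent to $Y$. So the stabilizer of $Y$ has dimension $\dim Y$, and the D-subvariety $g^{-1}Y$ is a subgroup.
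\end{proof}

\begin{lemma}\label{integral}
If $g\in\bG^\#$ is $F$-rational, then $g$ is a point of $\bG$ with values in the ring $k[\CC]$.
\end{lemma}

\begin{proof}
After translating by a $k$-rational $\#$-point, we may assume that the locus of $g$ over $k$ contains $1$. It then generates a connected algebraic subgroup $\bN$. Some word in independent conjugates of $g$ over $k$ is a generic point of $\bN$, and this word is an $F$-rational $\#$-point. So $\bN$ is a D-subgroup, and the differential field $k(\bN)$ is algebraic over the subfield generated by $k$ and the constants of $k(\bN)$.

This subfield is stable under left and right translation by the Zariski dense group $\bN^\#(k)$. It is therefore $k(\bN/N_0)$ for a finite normal subgroup $N_0$. It follows that all points of $(\bN/N_0)^\#$ are rational over $k\CC$. So this group is $k$-definably isomorphic to $\bN_1(\CC)$ for an algebraic group $\bN_1$ over $C_k$. By Fact~\ref{Dgroups}(1), $\bN$ is a finite \'etale cover of $(\bN_1)_k$ with its trivial D-structure. Such a cover descends to the algebraically closed field $C_k$, and derivations lift uniquely along it. Hence $\bN$ is isomorphic, as a D-variety over $k$, to a variety over $C_k$ with trivial D-structure. The $\#$-points of the latter are its $\CC$-points.
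\end{proof}

\begin{lemma}\label{torsion}
Let $g\bH$ be the locus of $g\in\bG^\#$ over $F$. Then the torsion of $\bH$ is Zariski dense in $\bH$, and $g\bH$ is defined over $k\CC$.
\end{lemma}

\begin{proof}
Central torsion points are $k$-rational $\#$-points, and the torsion subgroup of $\bH$ is divisible. So its Zariski closure $\bH_1$ is a connected central D-subgroup over $k$. The quotient $\bH/\bH_1$ is torsion-free, hence a vector group. For the first assertion we may pass to $\bG/\bH_1$. So we assume that $\bH$ is a vector group, and show that $g$ is $F$-rational.

Let $\bW$ be the largest central D-subgroup of $\bG$ which is a vector group. It is defined over $k$, and we identify it with a power of $\mathbb G_a$ using a horizontal basis. The image of $g$ in $\bG/\bW$ is $F$-rational, so it is a $k[\CC]$-point by Lemma~\ref{integral}. Torsors for a vector group over an affine scheme are trivial. Hence $g=g_0w$ with $g_0\in\bG(k[\CC])$ and $w\in\bW$.

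Now $D_jw=-\ell_j(g_0)$ has coordinates in $k[\CC]$. Write $D_jw=\sum_\mu\gamma_\mu h_{j\mu}$, with $h_{j\mu}\in\bW(k)$ and with constants $\gamma_\mu$ linearly independent over $k$. Then $D_ih_{j\mu}=D_jh_{i\mu}$, so $h_{j\mu}=D_jw_\mu$ for some $w_\mu\in\bW(k)$. Thus $w-\sum\gamma_\mu w_\mu$ is constant, and $g$ is $F$-rational.

Returning to the original $\bG$, we have shown that $\bH=\bH_1$ is defined over $k$. The second assertion is Lemma~\ref{integral} applied to the image of $g$ in $\bG/\bH$.
\end{proof}

\begin{proposition}\label{bounded}
Let $G$ be a finite-dimensional $k$-definable group, $N=2\dim G$, and $E=k\CC\la G\ra$.
\begin{enumerate}
\item $k\CC$ is relatively algebraically closed in $E$.
\item Let $F'\supseteq k\CC$ be a differential field which is algebraically independent from $k\CC\la g\ra$ over $k\CC$ for every $g\in G^N$. Then $F'$ is algebraically independent from $E$ over $k\CC$.
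\end{enumerate}
\end{proposition}

\begin{proof}
Each component of $G$ has a $k$-point, so we may assume that $G=\bG^\#$ is connected. Part (1) is Lemma~\ref{torsion} for the powers of $\bG$.

For (2), we may assume that $F'$ is algebraically closed. Suppose that $g\in G^j$ depends on $F'$ over $F$. By Lemma~\ref{coset}, its loci over $F'$ and $F$ are cosets $g\bH'\subsetneq g\bH$. Here $\bH\leq\bZ^j$, where $\bZ$ is the connected centre of $\bG$.

Embed a countable field of definition of these groups in $\mathbb C$. For a connected commutative algebraic group $\bA$, put $V(\bA)=H_1(\bA(\mathbb C),\mathbb Q)$. This functor is exact, satisfies $\dim V(\bA)\leq2\dim\bA$, and vanishes only on vector groups. By Lemma~\ref{torsion}, $\bH/\bH'$ is not a vector group. So there is a linear form $\lambda$ on $V(\bZ)^j$ which vanishes on $V(\bH')$ but not on $V(\bH)$. Since $\dim V(\bZ)\leq N$, we can write
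$$\lambda(v_1,\dots,v_j)=\sum_{i=1}^N\lambda_i(e_{i1}v_1+\dots+e_{ij}v_j)$$
with linear forms $\lambda_i$ on $V(\bZ)$ and integers $e_{i1},\dots,e_{ij}$. These integers define a homomorphism $\phi:\bZ^j\to\bZ^N$, and $\lambda$ factors through $V(\phi)$. Hence $\phi(\bH')\subsetneq\phi(\bH)$.

Let $\tilde g\in G^N$ have entries $g_1^{e_{i1}}\cdots g_j^{e_{ij}}$. By centrality, its loci over $F'$ and $F$ are $\tilde g\phi(\bH')$ and $\tilde g\phi(\bH)$. So $\tilde g$ depends on $F'$ over $F$, a contradiction.
\end{proof}

\section{A lifting theorem for algebraic relations}\label{sec:lifting}

Now $k$ is any algebraically closed differential field containing $t$. Let $L$ be a differential extension of $k\la y\ra$, finitely generated as a field extension, with transcendence basis $x=(x_1,\dots,x_n)$. As in Ax \cite{Ax}, we let the derivations act on K\"ahler differentials by $D_j(f\,dg)=D_jf\,dg+f\,dD_jg$. In $\Omega_{L/k}$ the $dy_l$ generate a free module over the ring $L[\Pi]$ of linear differential operators, and the quotient has $L$-basis $dx$. We regard $dx$ and $dy$ as columns.

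The first step is integration by parts.

\begin{lemma}\label{normal}
There is a matrix $T$ over $L[\Pi]$ such that $\omega=dx+T\,dy$ satisfies
\begin{equation}\label{omega}
\omega'=A\omega+B\,dy\quad\text{if } m=1,\qquad\qquad D_j\omega=A_j\omega\quad\text{if } m\geq2,
\end{equation}
for some matrices $A=A_1$, $A_j$ and $B$ over $L$.

When $m=1$, let $B_l$ be the $l$-th column of $B$, and let $\nabla$ act on $L^n$ by $\nabla v=v'-Av$. Let $\Lambda_l\in L[D_1]$ be the monic operator of least order with $\Lambda_l(\nabla)B_l=0$. Then $\Lambda_l$ has order at most $n$, and it is fixed by every differential automorphism of $L$ over $k\la y\ra$.
\end{lemma}

\begin{proof}
Define $A_j$ by $D_jdx=A_jdx$ in $\Omega_{L/k\la y\ra}$. The matrix operators $\nabla_j=D_j-A_j$ commute. For any $T$ we have $\nabla_j\omega=P_j\,dy$ for some matrices $P_j$ over $L[\Pi]$, and $\nabla_iP_j=\nabla_jP_i$.

Suppose that the $P_j$ are not all zero, and let $e$ be their maximal order. Their symbols $\beta_j$ of degree $e$ are matrices of forms in variables $\xi_1,\dots,\xi_m$, and $\xi_i\beta_j=\xi_j\beta_i$. If $m\geq2$, or if $m=1$ and $e\geq1$, it follows that $\beta_j=\xi_j\beta$ for a single $\beta$. Subtracting from $T$ an operator with symbol $\beta$ lowers $e$. This gives \eqref{omega}.

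Now let $m=1$. The bound on the order of $\Lambda_l$ is clear. Given an automorphism $\sigma$, write $\sigma\omega=S\omega+T_1dy$ with $S\in GL_n(L)$. Comparing \eqref{omega} with its image under $\sigma$ gives the identities of operators
$$(D_1-\sigma A)S=S(D_1-A),\qquad \sigma B=SB+(D_1-\sigma A)T_1.$$
If $T_1\neq0$, the last term has positive order. So $T_1=0$ and $\sigma(\nabla^iB_l)=S\nabla^iB_l$ for all $i$. Hence $\sigma\Lambda_l=\Lambda_l$.
\end{proof}

Call a presentation \emph{adapted} if the following hold: $z$ contains $x$ and the coefficients of all the matrices and operators in Lemma~\ref{normal}; $T$ has order at most $s$; and $k[y^{[s]},z]$ is \'etale over $k[y^{[s]},x]$. Every presentation can be enlarged to an adapted one, and we fix such a presentation. Then $\Omega_{R/k}$ is free, so \eqref{omega} holds in it and can be specialized along any solution.

Let $a$ be $M$-generic over $k$, with $M\geq s$. We call $u\in X_a$ \emph{admissible} if one of the following holds:
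\begin{enumerate}[(a)]
\item $m\geq2$;
\item $m=1$ and the coefficients of all the $\Lambda_l$ lie in $k\la y\ra$;
\item $m=1$ and $u$ is generic over $k(c)$.
\end{enumerate}
In case (b) these coefficients lie in $k(y^{[s]})$, by condition (i) on presentations. The next lemma is the reason for the poles in \eqref{family}.

\begin{lemma}\label{integrals}
Let $m=1$ and let $u\in X_a$ be admissible. Let $\psi\neq0$ be annihilated by the specialization of some $\Lambda_l$ at $(a,u)$, and let $I_i'=\psi/(t-b_i)$ for $i\leq M$. Then
$$\td(I_1,\dots,I_M/k\CC)\geq M-2n.$$
\end{lemma}

\begin{proof}
We let the polar part of $a$ tend to zero. Let $\KK$ be the field of Puiseux series over $\U$ in a constant variable $\tau$. Its field of constants $\CC_\KK$ consists of the Puiseux series over $\CC$, and is algebraically closed.

Choose a constant $\epsilon$ transcendental over $k(c,u)$, and let $c^*$ be obtained from $c$ by dividing every $c_{li}$ by $\epsilon$. Embed $k(c,\epsilon)=k(c^*,\epsilon)$ in $\KK$ over $k(c^*)$ by $\epsilon\mapsto\tau$. The image $\hat a$ of $a$ is polynomial in $\tau$, with constant term $p=(p_l(t))_l$. Note that $p^{[s]}$ is part of a pure transcendence basis of $k(c^*)/k$. In case (b), put $F_0=k(c,\epsilon)$ and let $u_0$ be the empty tuple.

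In case (c), put $F_0=k(c,\epsilon,u)$ and choose $u_0\in X_p$ generic over $k(c^*)$. We lift $(p,u_0)$ to a differential homomorphism $R\to\U[[\tau]]$ with $y\mapsto\hat a$. By \'etaleness, a lift as a ring homomorphism is determined by an arbitrary lift $\hat x$ of the $x$-coordinates, and it is differential once it commutes with the derivation on $x$. At each order in $\tau$ this is an inhomogeneous linear differential system for the next coefficient of $\hat x$, which can be solved in $\U$. The resulting solution $\hat u$ is generic over $k(c^*,\tau)$, since its constant term is generic over $k(c^*)$. By Remark~\ref{generic}, the embedding extends to $F_0$ by $u\mapsto\hat u$.

In both cases $F_0$ is now embedded in $\KK$. The image of the specialized operator $\Lambda_l$ has coefficients in $\U[[\tau]]$, and their constant terms lie in $k\la p\ra(u_0)$. So the linear system satisfied by $(\psi,I_1,\dots,I_M)$ has a fundamental matrix over $\U[[\tau]]$.

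Let $C_1$ be the algebraic closure of the field of constants of $F_0\la\psi,I\ra$. By linear disjointness the embedding extends to $F_0C_1$. The field $F_0C_1\la\psi,I\ra$ has constants $C_1$, so it lies in a Picard--Vessiot extension of $F_0C_1$ for our system. By uniqueness of the Picard--Vessiot extension of $F_0\CC_\KK$, the embedding extends to this field too. So we may regard $\psi$ and the $I_i$ as elements of $\KK$, and it suffices to bound $\td(I/k\CC_\KK)$ from below.

Multiply $\psi$ and the $I_i$ by a power of $\tau$ so that $\psi$ has valuation zero. The terms of negative valuation in $I_i$ are then constants, and we subtract them. Let bars denote coefficients of $\tau^0$. All elements of $k\CC_\KK$ have coefficients in $k\CC$, so
$$\td(I/k\CC_\KK)\geq\td(\bar I/k\CC),\qquad\text{and}\qquad \bar I_i'=\bar\psi/(t-b_i),\quad\bar\psi\neq0.$$
The field $k_1=k\la p,u_0,\bar\psi\ra$ has transcendence degree at most $2n$ over $k\la p\ra$. Hence the set $J$ of those $i$ for which $b_i$ is transcendental over $k_1$ has at least $M-2n$ elements.

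We claim that the $\bar I_i$, for $i\in J$, are algebraically independent over $k_1\CC$. If not, Ostrowski's theorem gives constants $\lambda_j$, with some $\lambda_i\neq0$, such that
$$f=\sum_{j\in J}\lambda_j\bar\psi/(t-b_j)$$
is a derivative in $k_1\CC$. Both $t$ and $b_i$ are transcendental over $C_{k_1}$. So there is a homomorphism $\pi$ from $k_1[\CC]=k_1\otimes_{C_{k_1}}\CC$ to some field $\kappa$ with $\pi(t)=\pi(b_i)$. The Taylor map $v\mapsto\sum_j\pi(v^{(j)})X^j/j!$ has a differential ideal as its kernel. It is therefore injective, and extends to a differential embedding $k_1\CC\to\kappa((X))$. As $\pi$ is injective on $k_1$ and on $\CC$, the image of $f$ has residue $\pi(\lambda_i)\pi(\bar\psi/t')\neq0$. So $f$ is not a derivative.
\end{proof}

\begin{theorem}\label{lifting}
For every $d$ there is $M_0$ with the following property. Let $a$ be $M$-generic over $k$ with $M\geq M_0$, let $u\in X_a$ be admissible, and let $k'$ be a differential extension of $k$ with $\td(k'/k)\leq d$. Then there is $\tilde z\in X_y$ such that
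$$\td(\tilde z/k\la y\ra)=\td(u/k(a^{[s]}))\qquad\text{and}\qquad\td(\tilde z/k'\CC\la y\ra)\leq\td(u/k'\CC).$$
\end{theorem}

Note that $k'$ may depend on $a$, and that no bound is placed on the degrees of the relations being lifted.

\begin{proof}
Let $q=n+r\binom{s+m}{m}$ and $M_0=2d+4n+s+q+1$. We may assume that $k'$ is algebraically closed. Write $C'=C_{k'}$. We specialize along $(a,u)$, and keep the names $x,\omega,A_j,B,\Lambda_l$ for the images. So $\omega$ now has entries in $\Omega_{\U/k'}$, and $u$ is algebraic over $k(a^{[s]},x)$.

The kernel of $\Omega_{\U/k'}\to\Omega_{\U/k'\CC}$ is $\U\otimes_\CC\Omega_{\CC/C'}$. The derivations act on it through the first factor, and it contains the differentials of all derivatives of $a$. Consider the row vectors $\nu\in\U^n$ with $\nu\,dx=0$ in $\Omega_{\U/k'\CC}$. They form a space of dimension $e=n-\td(u/k'\CC)$, which is stable under the commuting operators $\nu\mapsto D_j\nu+\nu A_j$. Since $\U$ is differentially closed, this space has a basis $\nu_1,\dots,\nu_e$ killed by these operators. Put
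$$\eta_i=\nu_i\omega\in\U\otimes_\CC\Omega_{\CC/C'}.$$

\medskip
\noindent{\bf Claim 1.} Each $\eta_i$ lies in $\Omega_{\CC/C'}$.

\begin{proof}[Proof of Claim]
Drop the index. We must show that the derivations kill $\eta$. For $m\geq2$ this is immediate from \eqref{omega}. For $m=1$ we have $\eta'=\sum_l\psi_l\,da_l$, where $\psi_l=\nu B_l$. Also $\Lambda_l\psi_l=0$, since $(\nu v)'=\nu\nabla v$ for every column $v$. Suppose that some $\psi_l$ is nonzero, and choose $I_i$ with $I_i'=\psi_l/(t-b_i)$.

Let $\delta$ be a derivation of $\CC$ over $C'$. Extend it to $k'\CC$ by zero on $k'$, and then to a derivation of $E=k'\CC(u,\nu)$. This shows that the contraction $\eta(\delta)$ lies in $E$. Moreover, $\eta(\delta)'=\eta'(\delta)$ because $\delta\CC\subseteq\CC$.

The transcendence degree of $c$ drops by at most $d$ from $k$ to $k'$. So the vectors $\delta(c)$ fill a subspace of codimension at most $d$. Hence, for all $\lambda$ in a subspace of $\CC^M$ of codimension at most $d$, there is a $\delta$ which sends $(c_{l1},\dots,c_{lM})$ to $\lambda$ and kills the other entries of $c$. For this $\delta$ we have $\eta(\delta)'=\sum_i\lambda_iI_i'$, and so $\sum_i\lambda_iI_i\in E$. Therefore
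$$\td(I/k\CC)\leq d+\td(E/k\CC)\leq2d+2n,$$
contradicting Lemma~\ref{integrals}.
\end{proof}

\noindent{\bf Claim 2.} There is $\gamma\in\CC^q$ such that $\td(u/k'(\gamma,a^{[s]}))=\td(u/k'\CC)$.

\begin{proof}[Proof of Claim]
Let $f$ be the $q$-tuple $(a^{[s]},x)$. In $\Omega_{\U/C'}$ we can write
$$\eta_i=\sum_j v_{ij}\,df_j+\sum_\mu w_{i\mu}\,d\kappa_\mu$$
for some finite tuple $\kappa$ from $k'$. These identities hold in $\Omega_{S/C'}$ for some finitely generated $\CC$-subalgebra $S$ of $\U$. Now $\CC[\kappa]=C'[\kappa]\otimes_{C'}\CC$ and $C'$ is algebraically closed. So the points with coordinates in $C'$ are dense in the spectrum of $\CC[\kappa]$. Hence there is a $\CC$-algebra homomorphism $\pi:S\to\CC$ which sends $\kappa$ into $C'$. By Claim 1, the induced map on differentials fixes each $\eta_i$. So, with $\gamma=\pi(f)$, we get $\eta_i=\sum_j\pi(v_{ij})\,d\gamma_j$.

It follows that $\nu_i\,dx=0$ in $\Omega_{\U/k'(\gamma,a^{[s]})}$ for all $i\leq e$. Thus $\td(u/k'(\gamma,a^{[s]}))\leq n-e$. The reverse inequality is clear.
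\end{proof}

Put $k''=k'(\gamma)$ and $E_j=k''(a^{[j]},u)$. By Lemma~\ref{jets}(1), the tuple $a^{[s+1]}$ is algebraically independent over $k''$. It lies in $k'\CC$. So, by Claim 2, the derivatives of $a$ of order $s+1$ are algebraically independent over $E_s$.

Let $\tilde E$ be obtained from $E_{s+1}$ by adjoining a new indeterminate for each derivative of $a$ of order greater than $s+1$. Extend the derivations $D_j:E_s\to E_{s+1}$ to $\tilde E$ by letting them act formally on the derivatives of order at least $s+1$. They commute on $k''$ and on all derivatives of $a$. They also commute on $u$, because $D_ju\in E_s$ and so $D_iD_ju$ is computed as in $\U$. Thus $\tilde E$ is a differential field in which $a$ is differentially independent over $k''$. Embed it in $\U$ over $k''$ with $a\mapsto y$. The image $\tilde z$ of $u$ has the required properties.
\end{proof}

\begin{corollary}\label{constants}
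Suppose that $\td(z/k\CC\la y\ra)=n$; equivalently, that $C_L=C_k$. If $M$ is large and $a$ is $M$-generic over $k$, then every $u\in X_a$ which is generic over $k(c)$ is generic over $k\CC$. This holds for any presentation.
\end{corollary}

\begin{proof}
For large $M$, generic solutions extend to any given larger presentation. So we may assume that the presentation is adapted. Apply Theorem~\ref{lifting} with $k'=k$. Then $\tilde z$ is generic over $k\la y\ra$, so it has the same type as $z$ over this field. Hence $n=\td(\tilde z/k\CC\la y\ra)\leq\td(u/k\CC)$.
\end{proof}

\section{The main result}\label{sec:main}

We now prove Theorem~\ref{main}. In each part, $k$ will be the algebraic or the differential closure of a field $K_0$ which contains $t$ and is differentially finitely generated over $\mathbb Q$. Then $C_k$ has finite transcendence degree. So it suffices to treat those $a\in K^r$ with coefficients in $C_K$ which are $M$-generic over $k$, for large $M$.

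\begin{proof}[Proof of Theorem~\ref{main}(1)]
We first remove the part of the extension which comes from the ground field. Let $z_0\in Q_y$. As $G$ is finite-dimensional, $K\la y,z_0\ra$ is a finitely generated field extension of $K\la y\ra$. Let $K_1$ consist of its elements which are differentially algebraic over $K$. Then $K_1$ is linearly disjoint from $K\la y\ra$ over $K$, so $K_1=K(e)$ for a finite tuple $e$. Write $e=\pi(y,z_0)$ with $\pi$ definable over $K$, and put
$$P_v=\{u\in Q_v:\pi(v,u)=e\}.$$

The set $Y=\pi(y,Q_y)$ consists of the realizations of $\tp(e/K\la y\ra)$. These are exactly the realizations of $\tp(e/K)$, so $Y$ is $K$-definable. All its elements have the same type over $K\cup G$. For very general $a$, the set $Q_a$ is a $G$-torsor and $\pi(a,Q_a)=Y$. It therefore suffices to prove that all elements of $P_a$ have the same type over $K_1\cup G$.

\medskip
\noindent{\bf Claim.} If $K'$ is a differentially algebraic extension of $K_1$, then all elements of $P_y$ have the same type over $K'\la y\ra$.

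\begin{proof}[Proof of Claim]
Let $u\in P_y$. Then $(y,u)$ realizes $\tp(y,z_0/K_1)$, which is stationary since $K_1$ is relatively algebraically closed in $K\la y,z_0\ra$. Let $b$ be a finite tuple from $K'$. The canonical base of $\tp(b/K_1\la y,u\ra^{\alg})$ is definable from a Morley sequence, so it is differentially algebraic over $K$. The same holds for its conjugates over $K_1\la y,u\ra$. So the minimal polynomials of its entries over that field have coefficients in $K_1$. Hence $(y,u)$ is independent from $b$ over $K_1$, and the claim follows from stationarity.
\end{proof}

Choose $K_0\subseteq K_1$ with $K_1=K_0C_K$, such that $e$ and all the objects above are defined over $K_0$. Let $k$ be a differential closure of $K_0$, and note that $K_1\subseteq k\CC$. Put $L=k\la y,z_0\ra$ and $n=\td(L/k\la y\ra)$. By the Claim, $P_y$ is a complete type over $k\la y\ra$, and it has a unique extension to $k''\la y\ra$ for any differentially algebraic $k''\supseteq k$. This extension does not fork, so
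\begin{equation}\label{full}
\td(k''\la y,u\ra/k''\la y\ra)=n\qquad\text{for all } u\in P_y.
\end{equation}

Next we check that the fixed field of $\Aut_\Pi(L/k\la y\ra)$ is $k\la y\ra$. Let $\rho(z_0)\in L\setminus k\la y\ra$, with $\rho$ definable over $k\la y\ra$. Then $\rho$ is not constant on $P_y$. So there is $g\in G$ with $z_0g\in P_y$ and $\rho(z_0g)\neq\rho(z_0)$. By \eqref{full}, $g$ is independent from $(y,z_0)$ over the model $k$, so we may take $g\in G(k)$. Then $z_0\mapsto z_0g$ defines an automorphism of $L$ which moves $\rho(z_0)$. In particular, when $m=1$, Lemma~\ref{normal} shows that the $\Lambda_l$ have coefficients in $k\la y\ra$. Thus, for any $m$, all solutions are admissible.

By quantifier elimination there is a differential polynomial $h$ over $k\la y\ra$, with $h(z_0)\neq0$, such that $P_y$ contains every point of the Kolchin locus of $z_0$ at which $h$ does not vanish. Take an adapted presentation $z$ of $L$ containing $z_0$ and $1/h(z_0)$. Then $P_y$ is a coordinate projection of $X_y$. Hence $P_a$ is the projection of $X_a$ when $M$ is large.

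Apply Theorem~\ref{lifting} with $d=2(\dim G)^2$. Let $u\in X_a$ and $g\in G^{2\dim G}$, and put $k'=k\la g\ra$. We obtain $\tilde z\in X_y$, and by \eqref{full},
$$n\leq\td(\tilde z/k'\CC\la y\ra)\leq\td(u/k\CC\la g\ra).$$
So $u$ is generic over every such $k\CC\la g\ra$. By Proposition~\ref{bounded}(2), it is generic over $E=k\CC\la G\ra$. By Lemma~\ref{jets}(2) and Proposition~\ref{bounded}(1), $k(a^{[s]})$ is relatively algebraically closed in $E$. Remark~\ref{generic} now shows that all elements of $X_a$ have the same type over $E$. Since $E$ contains $K_1\cup G$, we are done.
\end{proof}

For the other two parts, fix a presentation $z$ of the function field of $V_y$, and let $n=\dim V_y$. Choose $K_0$ with $K=K_0C_K$, over which $V_y$ and the presentation are defined. Put $k=K_0^{\alg}$ and $L=k\la y\ra(z)$. For large $M$ the variety $V_a$ is absolutely irreducible, and its function field is $K(u)$ for any $u\in X_a$ generic over $K$.

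\begin{proof}[Proof of Theorem~\ref{main}(2)]
The hypothesis gives $\td(z/K\CC\la y\ra)=n$, and $k\CC$ is algebraic over $K\CC$. By Corollary~\ref{constants}, $\td(u/K\CC)=n$. So every constant of $K(u)$ is algebraic over $K$, and hence lies in $K$.
\end{proof}

For part (3) we need two known results.

\begin{fact}\label{stability}
Let $q=\tp(u/K)$ be a stationary nonalgebraic type in $\DCF_0$, with $\td(K\la u\ra/K)=n$ finite.
\begin{enumerate}
\item If $q^{(n+3)}$ is weakly orthogonal to $\CC$, then $q$ is orthogonal to $\CC$.
\item If $q$ is orthogonal to $\CC$ and not minimal, then there is a differential field $K\subseteq E\subseteq K\la u\ra^{\alg}$ with $0<\td(E/K)<n$.
\end{enumerate}
\end{fact}

The first is the bound of Freitag and Moosa on generic transitivity \cite{FM}, applied to the binding group of a $\CC$-internal image of $q$; see \cite[\S2]{FLLN}. The second follows from \cite[Proposition 2.3]{MoP} and the Zilber dichotomy.

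\begin{proof}[Proof of Theorem~\ref{main}(3)]
We may assume that $n\geq2$. Then the minimal type $\tp(z/k\la y\ra)$ is orthogonal to $\CC$. Let $q$ be the type over $k(c)$ of a generic solution; it suffices to show that $q$ is minimal. Apply Corollary~\ref{constants} to the field generated by $n+3$ independent conjugates of $z$. By Fact~\ref{stability}(1), $q$ is orthogonal to $\CC$ when $M$ is large.

Let $x$ and $A$ be as in Lemma~\ref{normal}, and assume that the presentation is adapted. Let $L(Y)$ be a Picard--Vessiot extension of $L$ for $Y'=-YA$. After increasing $s$, the tuple $(z,Y,\det Y^{-1})$ is a presentation of it. Let $(u,Y_a,\det Y_a^{-1})$ be a solution generic over $k(c)$. Then $u$ realizes $q$, and by Corollary~\ref{constants} this solution is generic over $F=(k\CC)^{\alg}$. Write $x_a$ and $A_a$ for the images of $x$ and $A$.

Suppose that $q$ is not minimal. Take $E\subseteq k(c,u)^{\alg}$ as in Fact~\ref{stability}(2), of transcendence degree $e$ over $k(c)$. Let $\TT$ be the space of rows $\nu\in\U^n$ such that $\nu\,dx_a$ lies in the span of $dE$ in $\Omega_{\U/k(c)}$. It has dimension $e$, is defined over $k(c,u)^{\alg}$, and is stable under $\nu\mapsto\nu'+\nu A_a$. So it is the row space of $\gamma Y_a$ for some constant $e\times n$ matrix $\gamma$.

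Put $\kappa=k(\gamma,a^{[s]})^{\alg}\subseteq F$. The space $\TT$ is defined over both $\kappa(u,Y_a)$ and $F(u)^{\alg}$, and these fields are algebraically independent over $\kappa(u)$. So $\TT$ is defined over $\kappa(u)^{\alg}$. It therefore defines a distribution on a variety over $\kappa$, which has $e$ independent rational first integrals over $F$. The field of first integrals commutes with extension of an algebraically closed ground field. Hence $\TT\,dx_a$ is spanned by the differentials over $\kappa$ of $e$ elements of $\kappa(u)^{\alg}$.

If $M\geq s+n^2$, then $a^{[s]}$ is algebraically independent over $k(\gamma)$ by Lemma~\ref{jets}(1). So $(a^{[s]},u,Y_a)$ is algebraically independent from $\gamma$ over $k$. The same holds for $(y^{[s]},z,Y)$, as $L(Y)$ has no new constants. Thus these two tuples generate isomorphic fields over $k(\gamma)$. It follows that the span of the entries of $\gamma Y\,dx$ in $\Omega_{\U/k(\gamma)\la y\ra}$ is generated by the differentials of $e$ elements of $L(\gamma)^{\alg}$.

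The entries of $\gamma Y\,dx$ are killed by the derivation. So the elements of $L(\gamma)^{\alg}$ with differential in this span form a differential field, of transcendence degree $e$ over $k(\gamma)\la y\ra$. As $0<e<n$, this contradicts the minimality of $\tp(z/k(\gamma)\la y\ra)$.
\end{proof}

\section{The conjecture of Marker and Pillay}\label{sec:inverse}

In this section $m=1$. Let $G=\bG^\#$, where $\bG$ is a connected D-group over $K$ of dimension $n$. Fix a basis $\xi_1,\dots,\xi_n$ of $\mathfrak g$ over $K$, and consider the $G$-torsors
$$Q_v=\{z\in\bG:\ell(z)=v_1\xi_1+\dots+v_n\xi_n\}.$$
For $a\in K^n$, the torsor $Q_a$ is Galois over $K$ exactly when each of its points is Zariski generic in $\bG$ over $K\la G\ra$. This condition is unaffected by algebraic extension of $K$.

Every $z\in Q_y$ has differential transcendence degree $n$ over $K\la G\ra$, and there is only one type in $\bG$ with this property. So $Q_y$ is Galois over $K\la y\ra$. Theorem~\ref{main} therefore gives Theorem~\ref{inverse} when $C_K$ has infinite transcendence degree. In general we will find a good $a$ in $\mathbb Q(t)^n$, following the idea of Tretkoff and Tretkoff \cite{TT} of making the monodromy Zariski dense. The next lemma chooses the residues.

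\begin{lemma}\label{residue}
Let $\xi$ be in the Lie algebra of a complex algebraic group of dimension $n$. Let $b$ be an algebraic number of degree greater than $4n^2+2n$. Then there is $\lambda\in\mathbb Q(b)$ such that, for each nonzero $\epsilon\in\mathbb Q$, every algebraic subgroup containing $\exp(\epsilon\lambda\xi)$ contains $\exp(\mathbb C\xi)$.
\end{lemma}

\begin{proof}
Let $\bA$ be the Zariski closure of $\exp(\mathbb C\xi)$; it is connected and commutative. Suppose that $\lambda\neq0$ fails. Then some $\exp(\epsilon\lambda\xi)$ is killed by a surjection $\chi:\bA\to\mathbf S$, where $\mathbf S$ is $\mathbb G_a$, $\mathbb G_m$, or one of finitely many simple abelian varieties. So $d\chi(\xi)\neq0$, and $\epsilon\lambda\,d\chi(\xi)$ is a period of $\mathbf S$. In particular $\mathbf S\neq\mathbb G_a$.

The period lattice of $\mathbf S$ has rank at most $2n$. The group $\operatorname{Hom}(\bA,\mathbf S)$ acts faithfully on first homology, so it has rank at most $4n^2$. Taking a coordinate on $\Lie\mathbf S$, we get $\lambda=w_1/w_2$ with $w_i\in W_i$. Here $(W_1,W_2)$ belongs to a fixed finite list of pairs of $\mathbb Q$-subspaces of $\mathbb C$, of total dimension at most $4n^2+2n$. Finitely many $\mathbb Q(b)$-linear maps $\mathbb C\to\mathbb Q(b)$ are jointly injective on $W_2$. Applying these, we may assume that $W_i\subseteq\mathbb Q(b)$. By dimension, such quotients are not Zariski dense in the $\mathbb Q$-vector space $\mathbb Q(b)$.
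\end{proof}

We use Seidenberg's embedding theorem \cite{Sei}. It says that a differential field which is differentially finitely generated over $\mathbb Q$ embeds in the meromorphic functions on a disc. Moreover, such an embedding extends to any differentially finitely generated extension after passing to a smaller disc.

\begin{proof}[Proof of Theorem~\ref{inverse}]
Choose a nonconstant $t\in K$, and rescale the derivation so that $t'=1$. Let $K_0\subseteq K$ be differentially finitely generated over $\mathbb Q$, such that $t$, $\bG$ and the $\xi_i$ are defined over $K_0$ and $K$ is algebraic over $K_0C_K$. Embed $K_0$ in the field $\MM$ of meromorphic functions on a disc $\Delta$ with coordinate $t$. After shrinking $\Delta$, the group $\bG$ and its D-structure spread out to a smooth family of connected algebraic groups $\bG_b$, for $b\in\Delta$, and the $\xi_i$ give a basis of each $\Lie\bG_b$.

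Every local horizontal section of this family extends to $\Delta$. Indeed, those starting close enough to the identity extend over any given relatively compact disc, products of horizontal sections are horizontal, and any neighbourhood of the identity generates the fibre. So the horizontal sections form a complex Lie group $\mathsf G\subseteq\bG(\MM)$, which evaluation identifies with each $\bG_b(\mathbb C)$. In this trivialization $\ell(z)=z'z^{-1}$, and the $\xi_i$ are holomorphic maps $\Delta\to\Lie\mathsf G$.

Choose pairwise nonconjugate algebraic numbers $b_1,\dots,b_n\in\Delta$ of degree greater than $4n^2+2n$. Take them so close together that the $\xi_i(b_i)$ form a basis of $\Lie\mathsf G$. Let $\lambda_i\in\mathbb Q(b_i)$ be given by Lemma~\ref{residue} for $2\pi\sqrt{-1}\,\xi_i(b_i)\in\Lie\bG_{b_i}$. For a small nonzero $\epsilon\in\mathbb Q$, put
$$a_i=\epsilon\sum_{\sigma:\mathbb Q(b_i)\to\mathbb C}\frac{\sigma\lambda_i}{t-\sigma b_i}\ \in\ \mathbb Q(t).$$

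The equation $z'z^{-1}=\sum a_i\xi_i$ has a simple pole at $b_i$, with residue $R_i=\epsilon\lambda_i\xi_i(b_i)$. For small $\epsilon$ this pole is nonresonant. So there is a local solution $h_i(t)\exp(R_i\log(t-b_i))$, where $h_i$ is holomorphic in $t$ and $\epsilon$ and $h_i(b_i)=1$. (The classical statement for matrix groups suffices, by Ado's theorem, since $h_i$ stays near $1$.) Normalize a solution to be $1$ at a base point, and fix paths from there to the $b_i$. Its monodromy around $b_i$ is then right multiplication by
$$\gamma_i=w_i^{-1}\exp(2\pi\sqrt{-1}\,R_i)\,w_i,$$
where $w_i\in\mathsf G$ tends to $1$ as $\epsilon\to0$. Fix $\epsilon$ so small that the vectors $\eta_i=\Ad(w_i)^{-1}\xi_i(b_i)$ still form a basis of $\Lie\mathsf G$.

\medskip
\noindent{\bf Claim.} The group $\Gamma\subseteq\bG(\MM)$ generated by the $\gamma_i$ is Zariski dense in $\bG$.

\begin{proof}[Proof of Claim]
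Its Zariski closure $\bH$ is a D-subgroup over $\MM$. So $\Lie\bH=\mathfrak h\otimes\MM$ for a subspace $\mathfrak h$ of $\Lie\mathsf G$. The schematic closure of $\bH$ over the valuation ring of $\MM$ at $b_i$ is a flat group scheme in characteristic zero, hence smooth. Its special fibre is an algebraic subgroup of $\bG_{b_i}$, with Lie algebra $\mathfrak h$, which contains $\gamma_i$. By the choice of $\lambda_i$, we get $\eta_i\in\mathfrak h$. This holds for every $i$, so $\bH=\bG$.
\end{proof}

Finally, let $z\in Q_a$, and let $E$ be generated over $K_0$ by finitely many constants and points of $G$. Extend the embedding of $K_0$ to $E(z)$, on a smaller disc. Points of $G$ become local horizontal sections, which extend to $\Delta$. So $E$ is mapped into $\MM$. The algebraic relations of $z$ over $E$ are therefore preserved by analytic continuation. Hence the locus of $z$ over $E$ contains a translate of a conjugate of $\Gamma$, and by the Claim it is all of $\bG$. Thus $z$ is Zariski generic over $K_0\CC\la G\ra$, and so over $K\la G\ra$. This shows that $Q_a$ is Galois over $K$.
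\end{proof}

\end{document}
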